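\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand\isom{\overset{\sim}{\rightarrow}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\Br{\operatorname{Br}}
\newcommand\Cl{\operatorname{Cl}}
\newcommand\ab{\mathrm{ab}}
\newcommand\dsup{\delta_{\mathrm{sup}}}
\newcommand\dinf{\delta_{\mathrm{inf}}}
\newcommand\bZ{\mathbb Z}
\newcommand\bQ{\mathbb Q}
\newcommand\bF{\mathbb F}
\newcommand\bI{\mathbb I}
\newcommand\cO{\mathcal O}
\newcommand\p{\mathfrak p}
\newcommand\q{\mathfrak q}
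\newcommand\fP{\mathfrak P}
\newcommand\fQ{\mathfrak Q}
\newcommand\fN{\mathfrak N}
\newcommand\bap{{\overline{\p}}}
\newcommand\baq{{\overline{\q}}}

\begin{document}

\title{A short proof of the Neukirch-Uchida theorem\\ with restricted ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a set $S$ of primes of a number field $K$, denote by $G_{K,S}$ the Galois group of $K$ with ramification restricted to $S$.
Shimizu proved, under several sets of hypotheses, that $G_{K_1,S_1}\simeq G_{K_2,S_2}$ implies $K_1\simeq K_2$.
We give a short proof which rests on class field theory, Kummer theory and the Chebotarev density theorem, and needs neither Iwasawa theory nor the theorem of Chenevier and Clozel.
It also requires less: it is enough that $S_1$ and $S_2$ contain the primes above $\infty$ and above one prime number $l$, and that one of them has positive upper Dirichlet density.
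\end{abstract}

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Given a number field $K$ and a set $S$ of its primes, let $K_S$ be the largest algebraic extension of $K$ in which only primes of $S$ ramify, and put $G_{K,S}=G(K_S/K)$.
The subject of this paper is the following form of the Neukirch-Uchida theorem (\cite{Neukirch}, \cite{Uchida}):
\begin{quote}
``Suppose that $S_1$ and $S_2$ are sets of primes of number fields $K_1$ and $K_2$ which contain the archimedean primes and all primes above one and the same prime number $l$, and that one of the two sets has positive upper Dirichlet density. Then $G_{K_1,S_1}\simeq G_{K_2,S_2}$ implies $K_1\simeq K_2$.''
\end{quote}
The main theorems of \cite{Shimizu} (Theorems 5.1, 5.5 and 5.7) are special cases of this statement.
They assume in addition that each $S_i$ contains the primes above a second prime number, that one $S_i$ has a subset of positive upper density defined over a totally real subfield, that the other satisfies a condition $(\star_l)$ on $\bZ_l$-extensions, and more.
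An earlier result, for stable sets of primes, is due to Ivanov \cite{Ivanov2}.
We keep the plan of \cite{Shimizu}, which leads from the cyclotomic character to the decomposition groups and from these to the field, and we shorten each step.
No result of these papers is used in the proofs.

In \S 1, we prove two elementary lemmas on which the later sections rely.
We deduce that, for many $\p\in S$, the decomposition group at $\p$ has a subquotient $(\bZ/p\bZ)^3$, where $p$ is the residue characteristic (Proposition \ref{wild}).
This takes the place of the theorem of \cite{Chenevier-Clozel} on the fullness of decomposition groups, which is proved with automorphic forms and is the reason for the totally real subfields in \cite{Shimizu}.
Residue characteristics were detected by a statement of Grunwald-Wang type in \cite{Ivanov2} for stable sets, and by Kummer theory and the Chebotarev density theorem in \cite{Shimizu3}, \S 4 for pro-$\mathcal C$ Galois groups.

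In \S 2, we show that an isomorphism $G_{K_1,S_1}\isom G_{K_2,S_2}$ respects the $l$-adic cyclotomic characters on an open subgroup (Proposition \ref{cyc}).
In \cite{Shimizu}, \S 1, this is the longest step, and it is done by studying the Iwasawa modules of all $\bZ_l$-extensions.
We use only that Kummer characters modulo $l$ lift to $l$-adic cocycles.
The idea of identifying a character by such a lifting property goes back to \cite{Labute}; see also \cite{Efrat-Quadrelli}.

In \S 3, we match the decomposition groups at a set of primes of positive upper density with decomposition groups at primes of the same norm (Theorem \ref{loc}).
The method for locating decomposition groups is the Brauer group argument of \cite{Neukirch}.
That it applies to $G_{K,S}$ once the cyclotomic character is known was shown in \cite{Ivanov}.

In \S 4, we obtain the isomorphism of fields (Proposition \ref{field}).
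As in \cite{Shimizu}, \S 3, we compare characters over a common extension of $K_1$ and $K_2$.
We take quadratic characters instead of $\bZ_l$-valued ones, so that complex primes and the Leopoldt defect play no role.
Characters which single out one prime are also used, for a different problem, in \cite{CdSLMS} and \cite{Smit}.

In \S 5, we assemble the proof (Theorem \ref{main}) and check that the result contains the theorems of \cite{Shimizu}, \S 5.
The further question whether a given isomorphism of groups comes from an isomorphism of fields is studied in \cite{Shimizu2}, and is not treated here.

\section*{Notations}
\begin{itemize}[leftmargin=*]
\item
``Almost all'' means ``all but finitely many''. Homomorphisms and cocycles on profinite groups are continuous.
For a profinite group $G$ and a prime number $r$, put $X_r(G)=\Hom(G,\bZ/r\bZ)$, viewed as a subgroup of $\Hom(G,\bQ/\bZ)$.
The $l$-primary torsion of an abelian group $A$ is $A[l^\infty]$.

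\item
$G(L/K)$ is the group of a Galois extension $L/K$, and $G_K$ is the absolute Galois group of $K$.
A family of finite Galois extensions of $K$ is \emph{linearly disjoint} if the degree of the compositum of any finitely many of them is the product of their degrees.

\item
For a number field $K$, the sets of archimedean primes and of primes above $l$ are $P_\infty$ and $P_l$.
For a set $S$ of primes, $S_f=S\setminus P_\infty$, and $S(L)$ is the set of primes of an extension $L$ lying above $S$.
If $K\subset L\subset K_S$ and $L/K$ is finite, then $G(K_S/L)=G_{L,S(L)}$.

\item
For a nonarchimedean prime $\p$ of $K$, the completion is $K_\p$, its ring of integers is $\cO_\p$, and the order of the residue field is $\fN(\p)$.
For a prime $\bap$ of $K_S$, the decomposition group in $G_{K,S}$ is $D_\bap$.
A character of $G_K$ or of $G_{K,S}$ \emph{splits} at $\p$ if it is trivial on the decomposition groups above $\p$.

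\item
$\dsup(S)$ and $\dinf(S)$ are the upper and lower limits of $\sum_{\p\in S_f}\fN(\p)^{-s}/\log\frac1{s-1}$ as $s\to1+0$.
We call $S$ \emph{large} if $\dsup(S)>0$.
If a large set is a finite union of subsets, then one of them is large.
The primes $\p\mid p$ with $K_\p\neq\bQ_p$ form a set of density zero.
\end{itemize}

\section{Some consequences of positive density}

Throughout this section, $K$ is a number field and $S\supset P_\infty$ is a set of primes of $K$.
The first lemma produces characters with prescribed ramification.

\begin{lem}\label{ram}
Let $r$ be a prime number, $Y\subset X_r(G_{K,S})$ a subgroup of finite index, and $R\subset S_f$ an infinite set of primes $\p$ with $\fN(\p)\equiv1 \pmod r$.
Then some $\alpha\in Y$ is ramified at exactly two nonarchimedean primes, both in $R$.
Moreover, for almost all $\p\in R$ some element of $Y$ is ramified at $\p$. In particular, $Y$ is infinite.
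\end{lem}
\begin{proof}
Let $E^+$ be the group of totally positive units of $K$, and $\Cl^+$ the narrow class group.
By class field theory, $G_{K,S}^{\ab}$ is an extension of $\Cl^+$ by the quotient of $\prod_{\p\in S_f}\cO_\p^\times$ by the closure of the image of $E^+$.
As $\Hom(E^+,\bZ/r\bZ)$ and $\Ext(\Cl^+,\bZ/r\bZ)$ are finite, the restriction map
\[
Y\to\bigoplus_{\p\in S_f}X_r(\cO_\p^\times)
\]
has finite cokernel.
For each $\p\in R$, choose $0\neq e_\p\in X_r(\cO_\p^\times)$.
Two of these, $e_\p$ and $e_{\p'}$, have the same class in the cokernel, and we let $\alpha$ be a preimage of $e_\p-e_{\p'}$.
If the set of $\p\in R$ at which all of $Y$ is unramified were infinite, we could apply this to that set and reach a contradiction.
Finally, each character is ramified at only finitely many primes, so $Y$ is infinite.
\end{proof}

\begin{lem}\label{dens}
Let $T$ be a large set of primes of $K$.
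\begin{itemize}
\item[(i)]
Only finitely many $\alpha\in\Hom(G_K,\bQ/\bZ)$ split at almost all primes of $T$.
\item[(ii)]
Let $E_1,E_2,\ldots$ be linearly disjoint finite Galois extensions of $K$, and let $C_j\subset G(E_j/K)$ be stable under conjugation.
Put $c_j=\#C_j/[E_j:K]$, and assume that $\sum_jc_j=\infty$.
Then, for some $j$, the primes of $T$ with Frobenius class in $C_j$ form a large set.
\end{itemize}
\end{lem}
\begin{proof}
(i) These characters form a torsion abelian group.
A finite subgroup of order $n$ cuts out an abelian extension of degree $n$ in which almost all primes of $T$ split completely.
Hence $n\leq1/\dsup(T)$ by the Chebotarev density theorem.

(ii) Otherwise, the same theorem for $E_1\cdots E_n/K$ gives $\dsup(T)\leq\prod_{j\leq n}(1-c_j)$ for every $n$, and this product tends to $0$.
\end{proof}

\begin{prop}\label{wild}
Assume that $S$ is large.
Then there is a large subset $T\subset S_f$ such that, for every $\bap\in T(K_S)$, an open subgroup of $D_\bap$ surjects onto $(\bZ/p\bZ)^3$, where $p$ is the residue characteristic of $\bap$.
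\end{prop}
\begin{proof}
Since $X_2(G_{K,S})$ is infinite by Lemma \ref{ram}, $K_S$ contains a finite abelian extension $K'/K$ of exponent $2$ and degree greater than $2/\dsup(S)$.
Some $g\in G(K'/K)$ is the Frobenius element at every prime of a large subset of $S$.
Let $L$ be the fixed field of $g$.
These primes split completely in $L$, so $S(L)$ is large.
Also $1/[L:K]<\dsup(S)$, so the set $T_0$ of primes of $S_f$ which do not split completely in $L$ is large.

Consider the odd prime numbers $p$ unramified in $L/\bQ$.
Call such a $p$ \emph{bad} if some $x_p\in L^\times\setminus L^{\times p}$ is a $p$-th power in $L_\fQ$ for almost all $\fQ\in S(L)$, and \emph{good} otherwise.
For bad $p$, put $E_p=L(\mu_p,\sqrt[p]{x_p})$.
If $m$ is a product of distinct bad primes, then $[L(\mu_m):L]=\prod_{p\mid m}(p-1)$, because $m$ is prime to the discriminant of $L$.
For $p\mid m$, the extension $L(\sqrt[p]{x_p})/L$ has degree $p$, so it does not contain $\mu_p$ and is not Galois.
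Hence $x_p$ is not a $p$-th power in the abelian extension $L(\mu_m)$.
It follows that the $E_p/L$ are linearly disjoint, of degrees $p(p-1)$.
The $p-1$ nontrivial elements of $G(E_p/L(\mu_p))$ fix no $p$-th root of $x_p$, so they are Frobenius elements at only finitely many primes of $S(L)$.
By Lemma \ref{dens}(ii), $\sum_{p\text{ bad}}1/p<\infty$.
Therefore the set $T$ of primes of $T_0$ with good residue characteristic is large.

Let $\bap\in T(K_S)$ lie above $p$, and put $\fP=\bap|_L$.
With $\bI_L$ the id\`ele group, class field theory identifies the maximal abelian quotient of exponent $p$ of $G(K_S/L)$ with
\[
A=\bI_L\Big/L^\times\,\bI_L^p\prod_{\fQ\notin S(L)}\cO_\fQ^\times ,
\]
and the image of $D_\bap\cap G(K_S/L)$ in $A$ with that of $L_\fP^\times$.
Suppose that $a\in L_\fP^\times$ is trivial in $A$, and write $a=xy^pu$ accordingly.
Then $x\in L^\times$ is a $p$-th power at every prime of $S(L)\setminus\{\fP\}$.
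As $p$ is good, $x\in L^{\times p}$, and the component at $\fP$ shows that $a\in L_\fP^{\times p}$.
So the image in question is $L_\fP^\times/L_\fP^{\times p}$.
Its dimension over $\bF_p$ is at least $[L_\fP:\bQ_p]+1$, and this is at least $3$ because $\bap|_K$ does not split completely in the Galois extension $L/K$.
\end{proof}

\section{Comparing the $l$-adic cyclotomic characters}

In this section and the next two, we work in the following situation.
\begin{itemize}
\item[(H)]
$l$ is a prime number. For $i=1,2$, $K_i$ is a number field, $S_i\supset P_\infty\cup P_l$ is a set of primes of $K_i$, and $G_i=G_{K_i,S_i}$.
The set $S_1$ is large, and $\sigma:G_1\isom G_2$ is an isomorphism.
\end{itemize}
Let $\chi_i:G_i\to\bZ_l^\times$ be the $l$-adic cyclotomic character.

We recall the cohomology of $S$-units (\cite{NSW}, Chapter VIII, \S 3, in particular (8.3.11)).
Let $K$ be a totally imaginary number field and $S\supset P_\infty\cup P_l$.
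The group $\cO_S^\times$ of $S$-units of $K_S$ is $l$-divisible, $H^1(G_{K,S},\cO_S^\times)$ is the finite $S$-class group $\Cl_S(K)$, and localization identifies $H^2(G_{K,S},\cO_S^\times)[l^\infty]$ with the kernel of the sum of the invariants on $\bigoplus_{\p\in S_f}\Br(K_\p)[l^\infty]$.
Write $\cO_{K,S}^\times$ for the $S$-units of $K$.
Since $\Cl_S(K)\otimes\bQ_l/\bZ_l=0$, the Kummer sequences give exact sequences
\begin{gather}
0\to\cO_{K,S}^\times/(\cO_{K,S}^{\times})^l\to H^1(G_{K,S},\mu_l)\to\Cl_S(K),\label{kummer}\\
0\to H^2(G_{K,S},\mu_{l^\infty})\to\bigoplus_{\p\in S_f}\Br(K_\p)[l^\infty]\xrightarrow{\ \sum\mathrm{inv}_\p\ }\bQ_l/\bZ_l.\label{brauer}
\end{gather}

\begin{prop}\label{cyc}
Under (H), the characters $\chi_1$ and $\chi_2\circ\sigma$ agree on an open subgroup of $G_1$.
\end{prop}
\begin{proof}
Put $\psi=\chi_2\circ\sigma$.
Let $U\subset G_1$ be the open normal subgroup defined by $\chi_1\equiv\psi\equiv1\pmod{l^2}$, and let $L_1$, $L_2$ be the fixed fields of $U$, $\sigma(U)$.
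Both contain $\mu_{l^2}$.

Let $Y\subset X_l(U)$ consist of the reductions modulo $l$ of the cocycles
\[
c:U\to\bZ_l,\qquad c(gh)=c(g)+\psi(g)c(h).
\]
A compatible system of $l$-power roots of an $S_2(L_2)$-unit of $L_2$ gives a cocycle $\sigma(U)\to\bZ_l(1)$, and hence such a $c$.
So \eqref{kummer} for $L_2$ shows that $Y$ has finite index in $X_l(U)$.
By Lemma \ref{ram} for $L_1$, for almost all $\fP\in S_{1,f}(L_1)$ not above $l$, some $c$ is nonzero on an inertia group at $\fP$.

Fix such $\fP$ and $c$, and pull $c$, $\psi$, $\chi_1$ back to the absolute Galois group $\mathcal G$ of $L_{1,\fP}$, with inertia subgroup $I$.
The character $\psi|_U$ takes values in $1+l^2\bZ_l\simeq\bZ_l$, and $\Hom(\cO_\fP^\times,\bZ_l)=0$. Hence $\psi(I)=1$ by local class field theory.
Thus $c|_I$ is a nonzero homomorphism to $\bZ_l$.
It factors through the pro-$l$ part of tame inertia, on which $\mathcal G$ acts by $\chi_1$.
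For $g\in\mathcal G$ and $t\in I$, this and the cocycle relation give
\[
\chi_1(g)c(t)=c(gtg^{-1})=\psi(g)c(t).
\]
Therefore $\psi=\chi_1$ on $\mathcal G$.

With $n=(G_1:U)$, it follows that $(\psi/\chi_1)^n:G_1\to\bZ_l^\times$ splits at almost all primes of $S_1$.
By Lemma \ref{dens}(i), its image has only finitely many characters, and so is finite.
Hence $\psi/\chi_1$ has finite image.
\end{proof}

\section{Local correspondence and the norms of primes}

In this section, we show that $\sigma$ preserves many decomposition groups, together with the norms of the primes.
Up to Proposition \ref{neu}, $K$ is any number field and $S\supset P_\infty\cup P_l$ is an infinite set of primes.
For a closed subgroup $H\subset G_{K,S}$, put $B(H)=H^2(H,\mu_{l^\infty})$.

\begin{definition}
A closed subgroup $H\subset G_{K,S}$ is \emph{of local type} if it has an open subgroup all of whose open subgroups $H'$ satisfy $B(H')\simeq\bQ_l/\bZ_l$.
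\end{definition}

\begin{lem}[cf.\ \cite{Ivanov}, Lemma 2.3]\label{type}
If $\bap\in S_f(K_S)$ is not above $l$, then $D_\bap$ is of local type.
\end{lem}
\begin{proof}
Put $\p=\bap|_K$, and let $\lambda$ be the union of the completions at $\bap$ of the number fields in $K_S$, so that $D_\bap=G(\lambda/K_\p)$.
Let $x\in K^\times$ generate a positive power of $\p$.
Then $K_S$ contains $\mu_{l^\infty}$ and all $l$-power roots of $x$.
Hence the residue degree and the ramification index of $\lambda/K_\p$ are both divisible by $l^\infty$.
As $\p\nmid l$, the order of $G_\lambda$ is therefore prime to $l$.
So inflation gives $B(G(\lambda/\kappa))\simeq H^2(G_\kappa,\mu_{l^\infty})\simeq\bQ_l/\bZ_l$ for every finite subextension $\kappa$ of $\lambda/K_\p$.
\end{proof}

\begin{prop}\label{neu}
Let $H\subset G_{K,S}$ be of local type.
Then $H\subset D_\baq$ for some $\baq\in S_f(K_S)$.
If $H\supset D_\bap$ for some $\bap\in S_f(K_S)$, then $H=D_\bap$.
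\end{prop}
\begin{proof}
Let $M$ be the fixed field of $H$, and let $L$ run through the finite subextensions of $M/K$.
Write $L_\baq$ for the completion of $L$ at $\baq|_L$.
Call $\baq\in S_f(K_S)$ \emph{bounded} if the power of $l$ dividing $[L_\baq:K_\baq]$ is bounded independently of $L$.
The set of bounded primes is stable under $H$, and it contains every $\bap\in S_f(K_S)$ with $D_\bap\subset H$.
So both assertions follow once we show that it has exactly one element.

This set does not change when $H$ is replaced by an open subgroup.
We may thus assume that $\mu_{l^2}\subset M$ and that $B(H')\simeq\bQ_l/\bZ_l$ for all open $H'\subset H$.
We consider only those $L$ which contain $\mu_{l^2}$. Then \eqref{brauer} applies to $L$, and $B(H)=\varinjlim_LB(G(K_S/L))$.
Restriction multiplies the invariant of a local Brauer class by the degree of the extension.
Hence the group
\[
B_\baq=\varinjlim_L\Br(L_\baq)[l^\infty]
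\]
is zero if $\baq$ is not bounded. If $\baq$ is bounded, then $B_\baq\simeq\bQ_l/\bZ_l$, and every term of the limit surjects onto it.

\emph{Existence.}
Take $L_0$ and $b\in B(G(K_S/L_0))$ with nonzero image in $B(H)$.
For $L\supset L_0$, the set of primes in $S_f(L)$ at which the restriction of $b$ has nonzero invariant is finite and nonempty, by \eqref{brauer}.
These sets form a projective system, whose limit is therefore nonempty.
An element of the limit is a prime of $M$, and any $\baq$ above it has $B_\baq\neq0$.

\emph{Uniqueness.}
Suppose that $\baq\neq\baq'$ are bounded.
Shrinking $H$, we may assume that $\baq|_L\neq\baq'|_L$ for some $L$.
Since $S_f(L)$ contains a third prime, \eqref{brauer} shows that $B(G(K_S/L))\to B_\baq\oplus B_{\baq'}\simeq(\bQ_l/\bZ_l)^2$ is surjective.
This is impossible, as the map factors through $B(H)\simeq\bQ_l/\bZ_l$.
\end{proof}

\begin{theorem}\label{loc}
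Under (H), there are a large set $T\subset S_{1,f}$ and a map $T\to S_{2,f}$, $\p\mapsto\p^*$, such that every $\p\in T$ has the following properties:
\begin{itemize}
\item[(a)]
$\sigma(D_\bap)=D_\baq$ for some primes $\bap$ above $\p$ and $\baq$ above $\p^*$.
\item[(b)]
$\p$ and $\p^*$ lie above the same prime number $p$, and $K_{1,\p}=\bQ_p=K_{2,\p^*}$.
\end{itemize}
\end{theorem}
\begin{proof}
By Lemma \ref{ram}, $X_2(G_2)\simeq X_2(G_1)$ is infinite. Hence $S_2$ is infinite by Hermite's theorem, and the results above apply to both $G_1$ and $G_2$.
By Proposition \ref{cyc}, $\sigma$ and $\sigma^{-1}$ preserve subgroups of local type.
Take $T\subset S_{1,f}$ as in Proposition \ref{wild}. We always write $p$ for the residue characteristic of $\p\in T$.
Removing a set of density zero, we may assume for all $\p\in T$ that $K_{1,\p}=\bQ_p$, that $p\neq l$, and that $p$ is unramified in $K_2$.

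\emph{Decomposition groups and residue characteristics.}
Let $\p\in T$, and choose $\bap$ above it.
By Lemma \ref{type} and Proposition \ref{neu}, $\sigma(D_\bap)\subset D_\baq$ for a prime $\baq$ above some $\p^*\in S_{2,f}$.
So a closed subgroup of the absolute Galois group of $K_{2,\p^*}$ surjects onto $(\bZ/p\bZ)^3$.
If $\p^*\nmid p$, this surjection is trivial on wild inertia.
But the tame quotient is an extension of one procyclic group by another, so its closed subgroups are topologically generated by two elements.
Hence $\p^*\mid p$.
In particular $\p^*\nmid l$, so $\sigma^{-1}(D_\baq)$ is of local type.
It contains $D_\bap$, and thus equals $D_\bap$ by Proposition \ref{neu}.
This proves (a), and shows that $\p\mapsto\p^*$ has finite fibers.

\emph{Residue degrees.}
Passing to a large subset of $T$, we may assume that $\fN(\p^*)=p^f$ with $f$ independent of $\p$.
It remains to show that $f=1$, so suppose that $f>1$.
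Let $r$ run through the prime numbers $r\equiv1\pmod f$ which are unramified in $K_1$.
The extensions $K_1(\mu_r)/K_1$ are linearly disjoint with groups $\bF_r^\times$, and $\sum_r1/(r-1)=\infty$.
By Lemma \ref{dens}(ii), there is an $r$ such that
\[
T'=\{\p\in T\mid p\text{ has order $f$ in }\bF_r^\times\}
\]
is large.
For $\p\in T'$ we have $r\nmid p(p-1)$, so $\bQ_p^\times/\bQ_p^{\times r}$ has order $r$, and $X_r(D_\baq)\simeq X_r(D_\bap)$ has dimension at most $1$.
On the other hand, $r\mid\fN(\p^*)-1$.
By Lemma \ref{ram} for $K_2$, the group $X_r(G_2)$ is infinite, and for almost all $\p\in T'$ the space $X_r(D_\baq)$ contains a ramified character.
For these $\p$, it contains no nonzero unramified character.
Hence every $\beta\in X_r(G_2)$ splits at $\p^*$ for almost all $\p\in T'$.
By (a), each of the infinitely many characters $\beta\circ\sigma$ splits at almost all primes of $T'$.
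This contradicts Lemma \ref{dens}(i).
\end{proof}

\section{Obtaining an isomorphism of fields}

In this section, we pass from the local correspondence to the fields by means of quadratic characters.
By Kummer theory, we regard $X_2(G_i)$ as a subgroup of $K_i^\times/K_i^{\times2}$.
An element then splits at a prime if and only if it is a local square there, and it is ramified at a prime of odd residue characteristic if and only if its valuation there is odd.

\begin{prop}\label{field}
Under (H), let $T$ and $\p\mapsto\p^*$ be as in Theorem \ref{loc}. Then $K_1\simeq K_2$.
\end{prop}
\begin{proof}
For $\p\in T$, property (b) gives a ring homomorphism $K_1\otimes_\bQ K_2\to\bQ_p$.
It factors through one of the finitely many fields of which $K_1\otimes_\bQ K_2$ is the product.
Passing to a large subset of $T$, we may assume that this is the same field $M$ for all $\p$.
Regard $K_1$ and $K_2$ as subfields of $M$. We show that they are equal.
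For each $\p\in T$, the embedding $M\to\bQ_p$ defines a prime $\fP$ of $M$ above both $\p$ and $\p^*$, with $M_\fP=\bQ_p$.
As $\fN(\fP)=\fN(\p)$, these primes form a large set $T_M$.

Let $a\mapsto a^*$ be the isomorphism $X_2(G_1)\isom X_2(G_2)$ induced by $\sigma$.
For $\fP\in T_M$, property (a) shows that $a$ is a square in $M_\fP$ if and only if $a^*$ is.
For almost all $\fP$, fixed representatives of $a$ and $a^*$ are units in $M_\fP=\bQ_p$ and $\bZ_p^\times/\bZ_p^{\times2}$ has order $2$.
Thus $aa^*$ is a square at almost all primes of $T_M$.
By Lemma \ref{dens}(i) for $M$, the homomorphism
\[
X_2(G_1)\to M^\times/M^{\times2},\qquad a\mapsto aa^*
\]
has finite image. Its kernel $Y$ therefore has finite index.

Let $N$ be the Galois closure of $M/\bQ$.
Choose an infinite subset $R\subset T$ whose residue characteristics are pairwise distinct, odd, and unramified in $N$.
By Lemma \ref{ram}, there are $a\in Y$ and $\p\in R$ such that $\p$ is the only prime of $K_1$ above $p$ at which $a$ has odd valuation.
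So the set $W$ of primes of $N$ above $p$ at which $a$ has odd valuation consists exactly of the primes above $\p$.
Since $a$ and $a^*$ agree modulo squares in $N$, and $a^*$ comes from $K_2$, the set $W$ is stable under $G(N/K_2)$.

Fix $\fQ\in W$, and let $g\in G(N/K_2)$.
Then $g\fQ=h\fQ$ for some $h\in G(N/K_1)$, so $h^{-1}g$ lies in the decomposition group of $\fQ$ in $G(N/\bQ)$.
That group is contained in $G(N/K_1)$, because $K_{1,\p}=\bQ_p$.
Hence $g\in G(N/K_1)$, and $K_1\subset K_2$.
The same argument, with $\{a^*\mid a\in Y\}$ and $\{\p^*\mid\p\in R\}$ in place of $Y$ and $R$, gives $K_2\subset K_1$.
\end{proof}

\section{Main results}

We now state the theorem and compare it with those of \cite{Shimizu}.

\begin{theorem}\label{main}
Let $K_1$, $K_2$ be number fields, and let $S_1$, $S_2$ be sets of their primes containing the archimedean ones, such that $G_{K_1,S_1}\simeq G_{K_2,S_2}$ as profinite groups.
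Suppose that:
\begin{itemize}
\item[(a)]
For some prime number $l$, both $S_1$ and $S_2$ contain all primes above $l$.
\item[(b)]
$\dsup(S_i)>0$ for at least one $i$.
\end{itemize}
Then the fields $K_1$ and $K_2$ are isomorphic.
\end{theorem}
\begin{proof}
After exchanging the indices if necessary, (H) holds. Apply Theorem \ref{loc} and Proposition \ref{field}.
\end{proof}

\begin{rem}
Theorem \ref{main} contains Theorems 5.1, 5.5 and 5.7 of \cite{Shimizu}.
In each of them, condition (c) includes our (a), and condition (b) implies our (b), as follows.
\begin{itemize}
\item
In Theorem 5.1, $S_i$ contains all primes above a large set of prime numbers which split completely in $K_i$. So $S_i$ is large.
\item
In Theorem 5.5, $S_i(F)$ has a large subset, where $F$ is the Galois closure of $K_1K_2/\bQ$. So $S_i$ is large, since $\dsup(S_i(F))\leq[F:K_i]\,\dsup(S_i)$.
\item
In Theorem 5.7, $S_i$ has a subset of upper density greater than $1/2$.
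\end{itemize}
The remaining hypotheses of these theorems are not needed.
\end{rem}

The last theorem of that paper also follows.

\begin{cor}[\cite{Shimizu}, Theorem 5.8]
In Theorem \ref{main}, conditions (a) and (b) may be replaced by
\[
\dsup(S_1)+\dinf(S_2)>2-\frac1{[F:\bQ]},
\]
where $F$ is the Galois closure of $K_1K_2/\bQ$.
\end{cor}
\begin{proof}
The inequality implies (b), as $\dinf(S_2)\leq1$.
If (a) fails, then every prime number $p$ which splits completely in $F$ is the norm of a prime of $K_1$ outside $S_1$ or of a prime of $K_2$ outside $S_2$.
Such $p$ have density $1/[F:\bQ]$.
Comparing the Dirichlet series and taking lower limits, we get $1/[F:\bQ]\leq(1-\dsup(S_1))+(1-\dinf(S_2))$, contrary to the assumption.
\end{proof}

\end{document}
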